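# Lifetime of two-hump states of trapped bosons with strong finite-range repulsion: a Floquet criterion for the exact many-body dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** After an interaction quench, the density humps of strongly repelling trapped bosons either survive or dissolve. The two outcomes have been attributed, on numerical grounds, to motion under or over a self-induced barrier. We prove that for a large interaction range $D$ the outcome is decided by a Floquet exponent $\mu$. If $\mu>0$, the humps break up at time $\mu^{-1}\ln D+O(1)$. If $\mu=0$, they live at least as long as a power of $D$. Both laws hold for the exact Schrödinger dynamics, uniformly in the particle number. In 1D they cover every periodic motion of two equal humps. In 2D and 3D they hold under a condition on the tilting mode. For quenches from the exact ground state of a soft-core model, we prove that humps can cross the barrier and survive, and can stay below it and dissolve.

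---

A repulsion of finite range can split a Bose gas into separate humps even in a single-well trap [1]. Streltsova, Alon, Cederbaum and Streltsov [2] simulated quenches of such states with $N=100$ bosons. They found a non-violent and an explosive regime, and explained them by comparing the energy with the barrier that each hump presents to the other. Recent studies of quenches with long-range forces are also numerical [3].

The closest rigorous results do not separate the two regimes. Carles [4] derived the motion and the envelopes of two semiclassical Hartree wave packets on bounded time intervals. Golse and Paul [5] proved a classical limit uniform in $N$, with an error $\hbar e^{\Lambda t}$ whose rate is set by the Lipschitz constant of the force. For a single particle, the delocalization time at a hyperbolic point is known [6]. For classical mean-field models, Dauxois, Lepri and Ruffo [7] used Floquet theory to test the linear stability of an oscillating cluster.

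In this Letter we prove that such a test controls the full quantum many-body evolution, up to and including the moment of break-up. We then evaluate it for the model of Ref. [2].

Let $D$ be the interaction range in oscillator lengths and $\lambda_0$ the interaction strength. Measuring lengths in units of $D$ gives $i\hbar\partial_t\Psi=H\Psi$, with time unchanged and

$$
H=\sum_{j=1}^N\Big(-\frac{\hbar^2}{2}\nabla_j^2+\frac12x_j\cdot Ax_j\Big)+\frac gN\sum_{j<k}w(x_j-x_k),\qquad \hbar=\frac1{D^{2}},\quad g=\frac{\lambda_0N}{D^2}. \tag{1}
$$

Here $A$ is positive and diagonal, with $A_{11}=1$. The interaction $w$ is radial, and its Fourier transform has finite absolute moments of all orders. We let $\hbar\to0$ at fixed $g$, with no relation imposed between $N$ and $\hbar$.

From the normalized one-body density $\rho_t$ we define the width and lifetime of the humps:

$$
\sigma(t)^2=\inf_{a,b}\int\rho_t(x)\min\{1,|x-a|^2,|x-b|^2\}\,dx,\qquad T_\delta=\inf\{t\ge0:\sigma(t)\ge\delta\}.
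$$

A displacement of a harmonic trap only translates the evolving density rigidly [8]. It leaves $\sigma$ unchanged, however much energy it supplies, so we omit it.

Two point humps released from rest at $\pm L_0e_1/2$ have a separation $L(t)$ that obeys

$$
\ddot L=-L-g\,w'(L),\qquad L(0)=L_0>0,\quad \dot L(0)=0, \tag{2}
$$

where $w(L)=w(Le_1)$. We assume that this orbit is periodic, which excludes only separatrices. It drives two Hill equations:

$$
\ddot\xi+Q(t)\xi=0,\qquad Q=A+\tfrac g2\big[\nabla^2w(0)+\nabla^2w(Le_1)\big], \tag{3}
$$

$$
\ddot\eta+\big[A+g\nabla^2w(Le_1)\big]\eta=0. \tag{4}
$$

Equation (3) describes motion inside a hump, and its matrix also appears in Ref. [4]. Equation (4) describes stretching and tilting of the pair of humps. Let $\mu\ge0$ and $\nu\ge0$ be their largest Floquet growth rates. In 1D, $\nu=0$ for every nonconstant orbit, because $\dot L$ is a periodic solution of (4).

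We call a bosonic initial state *narrow* if two mean squares are $O(\hbar)$. One is the phase-space distance of a boson from the nearer hump centre. The other is the deviation of the fractional hump populations from $1/2$. The precise condition is (S3) below. It says nothing about phase coherence, so it admits both fragmented and condensed states.

**Theorem 1.** *Let $N\ge4$, let the initial state be narrow, and let $\hbar$ be small. The following hold in 1D, 2D and 3D, with all constants and thresholds independent of $N$.*

*(a) If $\mu>\nu$, there is $\delta_0>0$ such that for each fixed $\delta\in(0,\delta_0]$,*

$$
\Big|T_\delta-\frac1{2\mu}\ln\frac1\hbar\Big|\le C_\delta .
$$

*(b) If $\mu=\nu=0$, there is $\alpha>0$ such that $\sigma(t)\le C\hbar^{1/4}$ for $0\le t\le\hbar^{-\alpha}$.*

In part (a) the humps reach a fixed fraction of the interaction range. The uncertainty principle supplies the seed, so no narrow preparation avoids the break-up.

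We now take the model of Ref. [2]: $w=1/(1+|x|^4)$, transverse entries of $A$ equal to 3, and initial coupling $g_0=25/8$. At $N=100$ and $D=4$ one has $\lambda_0=0.16\,g$, so $g_0$ corresponds to $\lambda_0=0.5$. The equilibrium separation is $L_0=\sqrt2$.

After a quench $g_0\to g$, the humps of Eq. (2) pass over their mutual barrier exactly when

$$
g<g_c=5(\sqrt5-2)\approx1.180 .
$$

We take this as the quantitative form of the barrier criterion, which Ref. [2] states in words.

**Theorem 2.** *In this model, for even $N\ge4$, the exact ground state at $g_0$ is narrow. So is every state whose energy per particle exceeds it by $O(\hbar)$. For the quench $g_0\to g$:*

*(i) If $5/2\le g\le5$, then $\mu=\nu=0$ in 1D, 2D and 3D.*

*(ii) If $0<g\le5/8$, then $\mu=\nu=0$ in 1D, although the humps pass through each other.*

*(iii) As $g\to g_c$ from either side, $\mu\to\kappa\approx0.537$ and $\nu\to0$ in 1D, 2D and 3D. Thus Theorem 1(a) applies to all $g\ne g_c$ near $g_c$.*

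Crossing the barrier is therefore neither necessary nor sufficient for explosion. As a downward quench in 1D is made deeper, the response is non-violent, then explosive, then non-violent again. No single threshold separates the regimes.

The mechanism is parametric. Each hump sits in a well whose curvature is modulated by the motion of the other. Near $g_c$ the pair lingers at the top of the barrier, where this curvature is negative. After a deep quench the pair crosses that region too quickly for fluctuations to accumulate.

Case (i) contains the non-violent quenches to $\lambda_0=0.65$ and $0.7$ of Ref. [2]. Cases (i) and (ii) also contain the quench to $0.8$ and the 1D quench to $0.1$, which were reported as violent at $D=4$. We have not estimated our constants and do not dispute those computations. The theorems show that this behavior does not survive when $D$ grows at fixed $g$.

There are two practical consequences. (i) In the explosive regime, a plot of the lifetime against $\ln D$ at fixed $g$ has asymptotic slope $1/\mu$, and adding particles does not delay the break-up. (ii) At large $D$, a deep downward quench in 1D is a slow way to melt the humps.

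In conclusion, a Hill equation decides between logarithmic and at least power-law lifetimes of two-hump states, and it fixes the logarithmic lifetime up to a bounded error. We have not treated separatrix orbits, more than two humps, or an unstable tilting mode with $\nu\ge\mu$. The optimal $\alpha$ remains open.

# Supplemental Material

We first show that the Husimi distribution obeys classical mechanics up to an error that is uniform in $N$. We then bound the width from above and from below, which proves Theorem 1. The last two sections prove Theorem 2.

Constants $c,C$ never depend on $N$ or $\hbar$. We compute with Schwartz wave functions, and the estimates extend by density.

## Classical evolution of the Husimi distribution

Introduce an auxiliary copy $(x',P')$ of all positions and momenta $(x,P)$, in the Gaussian state with $(x'+iP')\Omega=0$. The operators $q=x-x'$ and $p=P+P'$ commute. Their joint distribution in $\Psi\otimes\Omega$ is the Husimi distribution of $\Psi$ [9].

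Write $\mathbb E$ for its expectation, $z_j=(q_j,p_j)$, and $\mathrm{Op}(\Phi)=\langle\Omega|\Phi(q,p)|\Omega\rangle$. Then $\langle\mathrm{Op}(\Phi)\rangle=\mathbb E\Phi$ and $\|\mathrm{Op}(\Phi)\|\le\sup|\Phi|$.

A dot on a phase-space function denotes its total derivative along Newton's equations for (1). On operators, $\mathsf D=\partial_t+\frac i\hbar[H,\cdot\,]$. With $\partial_j=\partial/\partial z_j$, put

$$
\|\Phi\|_*=\sum_j\max_k\big(\sup|\partial_j\Phi|+\sup|\partial_j\partial_k\Phi|\big).
$$

The next lemma is standard anti-Wick calculus [10] with the dependence on $N$ made explicit.

**Lemma.** *Let $\Phi$ be smooth and bounded, with $\partial_j\Phi=0$ for large $|z_j|$.*

*(a) Let $f$ depend only on $x_j,x_k$, with bounded first and second derivatives and $f\Phi$ bounded. Then*

$$
\|f\,\mathrm{Op}(\Phi)-\mathrm{Op}(f\Phi)\|\le C_f\hbar\,\sup(|\Phi|+|\partial_j\Phi|+|\partial_k\Phi|).
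$$

*(b) $\|\mathsf D\,\mathrm{Op}(\Phi)-\mathrm{Op}(\dot\Phi)\|\le C\hbar\|\Phi\|_*$.*

*Proof.* For each Cartesian component,

$$
\langle\Omega|x'\Phi|\Omega\rangle=\langle\Omega|iP'\Phi|\Omega\rangle=\tfrac12\langle\Omega|[x'+iP',\Phi]|\Omega\rangle=\tfrac\hbar2\mathrm{Op}(i\partial_p\Phi-\partial_q\Phi). \tag{S1}
$$

Expand $f(x)=f(q)+x'\cdot\nabla f(q)+O(|x_j'|^2+|x_k'|^2)$. Equation (S1) bounds the linear term. The remainder has norm $O(\hbar)$ on unit vectors $\Psi\otimes\Omega$. This proves (a).

For (b), use $e^{-ik\cdot x}\mathrm{Op}(\Phi)e^{ik\cdot x}=\mathrm{Op}(\Phi(q,p+\hbar k))$. Fourier expansion of $w$ and Taylor expansion of $\Phi$ give

$$
\tfrac i\hbar[w(x_j-x_k),\mathrm{Op}(\Phi)]=-\nabla w(x_j-x_k)\cdot\mathrm{Op}\big((\partial_{p_j}-\partial_{p_k})\Phi\big)+O\big(\hbar\sup|(\partial_{p_j}-\partial_{p_k})^2\Phi|\big).
$$

Apply (a) and sum over pairs with weight $g/N$. The quadratic terms of $H$ follow from (S1) together with $[x,\mathrm{Op}(\Phi)]=i\hbar\,\mathrm{Op}(\partial_p\Phi)$ and $[P,\mathrm{Op}(\Phi)]=-i\hbar\,\mathrm{Op}(\partial_q\Phi)$. ∎

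## Survival of the humps

The hump centres are $\pm Z(t)$, with $Z=\frac12(Le_1,\dot Le_1)$. They stay apart in phase space even when the humps cross in position. Fix $r=\min\{1/4,\,L_0/16,\,\min_t|Z|/3\}$. Let $0\le\chi\le1$ be smooth, equal to 1 for $|z|\le r$ and to 0 for $|z|\ge2r$. Put $\chi_\pm(z)=\chi(z\mp Z)$.

With a bar denoting the average over the $N$ particles, define

$$
d_j=\min\{1,|z_j-Z|,|z_j+Z|\},\qquad Y=\big(\overline{\chi_\pm}-\tfrac12,\ \overline{\chi_\pm\,(z\mp Z)}\big)_\pm,\qquad \mathcal D=\overline{d^2}+|Y|^2. \tag{S2}
$$

The function $\mathcal D$ is bounded and symmetric, so no particle is ever assigned to a hump. A state is narrow if, for a fixed $C_0$,

$$
\mathbb E\mathcal D(0)\le C_0\hbar. \tag{S3}
$$

The Husimi position marginal is $\rho_t$ smoothed on the scale $\sqrt\hbar$. Hence $\sigma\le(\mathbb E\mathcal D)^{1/2}+C\sqrt\hbar$.

*Linearization.* Since $1-\chi_+-\chi_-\le Cd^2$, Taylor's formula applies to the mean force at any point. This force equals that of two point humps, plus a term linear in $Y$, plus $O(\mathcal D)$. For $\zeta=z_j\mp Z$ with $|\zeta|\le2r$, it follows that

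$$
\dot\zeta=B(t)\zeta+C_\pm(t)Y+O(|\zeta|^2+\mathcal D),\qquad \dot Y=\mathcal A(t)Y+O(\mathcal D). \tag{S4}
$$

The second equation is the average of the first. Derivatives of $\chi_\pm$ contribute $O(\overline{d^2})$ to it, because they are supported where $d\ge r$.

All matrices are periodic, and $B$ is the first-order form of (3). The matrix $\mathcal A$ is block triangular. The populations are constant, the sum of the two first moments obeys the trap equation, and their difference obeys (4). Thus $\mathcal A$ has largest growth rate $\nu$.

*Adapted norms.* We use a parameter $\varepsilon\in(0,1]$. The letter $K$ denotes any quantity bounded by $C\varepsilon^{-b}$ for a fixed $b$.

- In case (a), set $T=\frac1{2\mu}\ln\frac1\hbar$, $\lambda=2\mu$ and $\theta=\mu-\nu$. On $[0,T]$ take $\varepsilon(t)=\frac12(e^{-\alpha' t}+e^{-\alpha'(T-t)})$, with $\alpha'>0$ small.
- In case (b), take $\varepsilon$ constant, $\lambda=2\varepsilon$ and $\theta=\varepsilon$.

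Floquet's theorem gives periodic quadratic forms $n(\zeta)$ and $k(Y)$ with

$$
|\zeta|^2\le n\le K|\zeta|^2,\qquad |Y|^2\le k\le K|Y|^2,
$$

which satisfy $\dot n\le\lambda n$ and $\dot k\le(\lambda-\theta)k$ along the linear flows of $B$ and $\mathcal A$.

In case (a) the forms do not depend on $\varepsilon$. The exact rate $2\mu$ is available because $Q$ is diagonal and an unstable scalar Hill equation has simple multipliers. In case (b), any Jordan blocks are rescaled by powers of $\varepsilon$.

Below we choose three weights $\delta_1,M,\delta_2$, each a constant times a power of $\varepsilon$. All powers, including $b$, are independent of $\alpha'$. We take $\alpha'$ so small that $b\alpha'\le\mu/2$ and that each weight has logarithmic derivative at most $\theta/2$.

*First truncation.* This limits the influence of single escaped particles. Let $f$ be smooth, concave and nondecreasing, with $f(s)=s$ for $s\le1$ and $f$ constant for $s\ge2$. Then $sf'\le f$ and $f\ge\min(s,1)$.

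For $2\delta_1<r^2$, set $a=\delta_1f(n/\delta_1)$ within distance $r$ of $\pm Z$, and extend $a$ by its constant value. From (S4) and $\dot\delta_1\le\lambda\delta_1$,

$$
\dot a\le\lambda a+f'\,K\sqrt n\,\big(|Y|+n+\mathcal D\big).
$$

Where $f'\neq0$ we have $n\le2\delta_1$. Choose $\delta_1$ with $K\sqrt{2\delta_1}\le\varepsilon$. Young's inequality then gives

$$
\dot a\le(\lambda+2\varepsilon)a+K(|Y|^2+\mathcal D^2),\qquad \dot k\le(\lambda-\theta+\varepsilon)k+K\mathcal D^2 .
$$

Put $G=\overline a+Mk$, with $M\theta/2$ larger than the coefficient of $|Y|^2$. Since $\mathcal D/K\le G\le K\mathcal D$,

$$
\dot G\le(\lambda+2\varepsilon)G+KG^2 .
$$

*Second truncation.* This limits the influence of rare configurations in which the whole cloud has left the orbit. Choose $\delta_2$ with $2K\delta_2\le\varepsilon$ and set $\Phi=\delta_2f(G/\delta_2)$. On the entire $N$-body phase space,

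$$
\dot\Phi\le(\lambda+3\varepsilon)\Phi,\qquad \mathcal D/K\le\Phi\le K\mathcal D,\qquad\|\Phi\|_*\le K.
$$

The last bound holds because every derivative of a particle average carries a factor $1/N$. Part (b) of the Lemma yields

$$
\frac d{dt}\mathbb E\Phi\le(\lambda+3\varepsilon)\mathbb E\Phi+K\hbar. \tag{S5}
$$

In case (b), this gives $\mathbb E\mathcal D\le C\varepsilon^{-b}\hbar$ for $t\le1/\varepsilon$, after enlarging $b$. Taking $\varepsilon=\hbar^{1/(2b)}$ proves Theorem 1(b).

In case (a), we have $\varepsilon(0)\ge\frac12$, $\int_0^T\varepsilon\,dt\le1/\alpha'$ and $K\le C\min\{e^{\mu t/2},e^{\mu(T-t)/2}\}$. So (S5) gives $\mathbb E\Phi\le C\hbar e^{2\mu t}$, and

$$
\mathbb E\mathcal D(t)\le Ce^{-\frac32\mu(T-t)},\qquad0\le t\le T. \tag{S6}
$$

In particular, $T_\delta\ge T-C_\delta$.

## Break-up of the humps

To finish Theorem 1(a), we show that $\sigma(t)\ge\delta_0$ for some $t\le T$. We construct an overlap $J(t)$ that starts small, ends large, and can change appreciably only if the humps broaden.

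Choose a coordinate direction $e$ in which (3) has growth rate $\mu$, with coefficient $Q_e$. Take the decaying solution $u$, normalized by $u(0)^2+\dot u(0)^2=1$.

Let $I=[t_1,t_1+\vartheta]\subset[0,T]$, where $t_1$ is a multiple of the period and $\vartheta$ is fixed so that $L\ge L_0/2$ on $I$. Let $v$ be $u$ times a smooth cutoff that falls from 1 to 0 across $I$. For a constant $R$, define

$$
\ell=\frac R{\sqrt\hbar}\,e\cdot\big[v(P_1-P_2)-\dot v(x_1-x_2)\big],\qquad U=e^{i\ell},\qquad J(t)=\big\langle U\,\mathrm{Op}(\chi_1\chi_2)\,U\big\rangle,
$$

where $\chi_j=\chi_+(z_j)$. The operators $U$ and $U^*$ translate the Husimi distribution in $z_1,z_2$ by opposite vectors of size $O(R\sqrt\hbar)$.

*Initial value.* At $t=0$ they shift $z_1-z_2$ by $\pm h_0$, with $|h_0|=2R\sqrt\hbar$. Split the support of $\chi_1\chi_2$ by the sign of $(z_1-z_2)\cdot h_0$. On each half, one of the two translated distributions comes from points with $d_1+d_2\ge2R\sqrt\hbar$. By (S3), its mass there is at most $C_0/R^2$. The Cauchy–Schwarz inequality gives $|J(0)|\le2\sqrt{C_0}/R$. Fix $R$ so that $|J(0)|\le1/24$.

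*Final value.* At the end of $I$ we have $U=1$. Permutation symmetry and $N\ge4$ give

$$
J(t_1+\vartheta)=\mathbb E\chi_1\chi_2\ge\mathbb E\,\frac{N\overline{\chi_+}^{\,2}-\overline{\chi_+}}{N-1}\ge\frac16-C(\mathbb E\mathcal D)^{1/2}.
$$

*Rate of change.* Let $F_j(x)$ be the force on particle $j$. Then $\mathsf D\ell$ is multiplication by

$$
S(x)=\frac R{\sqrt\hbar}\big[v\,\mathcal R(x)-(\ddot v+Q_ev)\,e\cdot(x_1-x_2)\big],\qquad \mathcal R=e\cdot\big[F_1-F_2+Q_e(x_1-x_2)\big].
$$

Duhamel's formula gives $\mathsf DU=iS_+U=iUS_-$, where

$$
S_\pm(x)=\int_0^1S(x\pm sh)\,ds,\qquad h=R\sqrt\hbar\,v\,(e,-e,0,\dots,0).
$$

The $S_\pm$ are sums of two-body functions of total weight at most $C\hbar^{-1/2}e^{-\mu t}=Ce^{\mu(T-t)}$. Both parts of the Lemma therefore apply:

$$
\frac{dJ}{dt}=\Big\langle U\,\mathrm{Op}\Big(i(S_++S_-)\chi_1\chi_2+\dot\chi_1\chi_2+\chi_1\dot\chi_2\Big)U\Big\rangle+O\big(\hbar e^{\mu(T-t)}\big).
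$$

On the support of $\chi_1\chi_2$, the Hessian of the mean potential along the segment $[q_1,q_2]$ equals $Q+O(d_1+d_2+\sqrt{\mathcal D})$. Hence $|\mathcal R|\le C(d_1^2+d_2^2+\mathcal D)$ there. Also $|\dot\chi_j|\le Cd_j^2$, and $\ddot v+Q_ev$ vanishes outside $I$.

For any symbol $\Phi$, the quantity $|\langle U\,\mathrm{Op}(\Phi)\,U\rangle|$ is at most the mean of the expectations of $|\Phi|$ in the two translated distributions. The translations change $d_j$, $\sqrt{\mathcal D}$ and $\chi_1\chi_2|q_1-q_2|$ by $O(\sqrt\hbar)$. With $\Gamma(t)=\mathbb E\,\chi_1\chi_2|q_1-q_2|$, we obtain

$$
|dJ/dt|\le Ce^{\mu(T-t)}\big[\mathbb E\mathcal D+\hbar+\mathbf 1_I\,(\Gamma+\sqrt\hbar)\big].
$$

Integrate this using (S6), and write $\Theta=T-t_1$:

$$
\tfrac18\le Ce^{-\mu\Theta/2}+Ce^{\mu\Theta}\big(\max_I\Gamma+\sqrt\hbar\big).
$$

Choose $t_1$ so that $\Theta$ lies within one period of a large fixed constant. For small $\hbar$ it follows that $\Gamma\ge c>0$ at some time in $I$.

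*Return to the density.* At that time, by (S6), the Husimi position marginal has mass at least $1/3$ within distance $r$ of each point $\pm Le_1/2$. These points are at least $8r$ apart.

Suppose that $a,b$ fit this marginal with width $\tilde\sigma<r/2$. Then each of the two points has one of $a,b$ within $2r$. So $q_1$ and $q_2$ share their nearest fitting point on the support of $\chi_1\chi_2$, and $\Gamma\le2\tilde\sigma$. Thus $\sigma\ge\frac12\min\{r,c\}-C\sqrt\hbar$, which completes the proof of Theorem 1. ∎

## The exact ground state

We now take the model of Theorem 2 at $g_0=25/8$. We use a positive-definite minorant, as in linear programming bounds for energy [11].

Write the difference of two positions as $\sqrt2(u,\eta)$, with $u$ longitudinal and $\eta$ transverse, and put $v=u^2+\eta^2$. Including the constant self-interaction, the classical energy per particle is

$$
\tfrac12\overline{p^2}+\tfrac12\bar q\cdot A\bar q+\frac1{2N^2}\sum_{j,k}\Big(\frac{13}8+f(v_{jk})+2\eta_{jk}^2\Big),\qquad f(v)=\frac{(v-1)^2(8v+3)}{2(1+4v^2)} .
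$$

We claim that

$$
\Delta:=f(v)+2\eta^2-\frac34\Big(1+\frac{\cos\pi u}{1+\eta^2/3}\Big)\ \ge\ c\ \mathrm{dist}^2\big((u,\eta),\{0,\pm e_1\}\big). \tag{S7}
$$

First compare $f$ with $f_0(v)=\frac34(1+\cos\pi\sqrt v)$. For $v\ge9$ we have $f>\frac32\ge f_0$. For $v<9$,

$$
\frac f{f_0}=\frac{(1+8v/3)\mathcal P}{1+4v^2},\qquad \mathcal P=\frac{(1-v)^2}{\cos^2(\pi\sqrt v/2)}=\prod_{k\ge1}\Big(1-\frac v{(2k+1)^2}\Big)^{-2}.
$$

The Taylor coefficients of $\mathcal P$ are positive, so $\Lambda=[(1+8v/3)\mathcal P-1]/v-4v$ is convex. To three decimals, $(\Lambda,\Lambda')=(0.140,-0.301)$ at $v=16/9$ and $(0.278,0.955)$ at $v=9/4$. The first tangent is positive for $v\le2$, and the second for $v\ge2$. Hence $f/f_0>1$ on $(0,9)$.

There are now three cases.

- **$u^2\ge\frac12$.** On $[\frac12,\infty)$ we have $f_0'\ge-3\pi\sqrt2/8>-5/3$. Therefore $\Delta\ge(f-f_0)(v)+\eta^2/12$.

- **$u^2\le\frac14$.** Use $\cos\pi u\le1-4u^2$ and the identity
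$$f+2v-\tfrac32=\frac{v(3-8v)(2-3v)}{2(1+4v^2)}\ge-0.064.$$
They give $\Delta\ge(f+2v-\frac32)+u^2+\frac34(1-4u^2)\frac{\eta^2}{3+\eta^2}$. The first term is negative only if $\frac38<v<\frac23$. In that case either $u^2>0.064$ or $\eta^2>0.31$, and the other two terms sum to more than $0.064$.

- **$\frac14\le u^2\le\frac12$.** Here $\Delta\ge[f(v)+\frac74v]-[f_0(u^2)+\frac74u^2]$. The second bracket is convex in $|u|$ and at most $19/16$. The first exceeds $1.24$, by the preceding identity if $v\le\frac34$ and trivially otherwise.

So $\Delta$ vanishes only at $0$ and $\pm e_1$. These zeros are nondegenerate, and $\Delta$ grows quadratically at infinity. This proves (S7).

The kernel $\cos\pi u/(1+\eta^2/3)$ is positive definite. The excess $\mathcal E$ of the energy per particle over $19/16$ is therefore a sum of nonnegative terms. We show that $\mathcal D\le C\mathcal E$, for which we may assume that $\mathcal E$ is small.

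By (S7), there is a point $q_*$ such that the particles lie within mean-square distance $C\mathcal E$ of the three sites $q_*$ and $q_*\pm\sqrt2e_1$. Let $m_0,m_\pm$ be the fractions nearest to each site.

Pairs from opposite outer sites give $m_+m_-\le C\mathcal E$. The positive-definite term is the squared norm of the average of a Lipschitz Hilbert-space-valued function, so it gives $|m_0-m_+-m_-|\le C\sqrt{\mathcal E}$. Thus one outer site has mass $O(\mathcal E)$, and the other two sites have masses $\frac12+O(\sqrt{\mathcal E})$. The centre-of-mass term places these two at $\pm e_1/\sqrt2+O(\sqrt{\mathcal E})$. Together with the kinetic term, this gives $\mathcal D\le C\mathcal E$.

Husimi smoothing changes the energy per particle by $O(\hbar)$. A product of $N/2$ coherent states at each site has $\mathbb E\mathcal E=O(\hbar)$. It is an admissible trial state, because the unrestricted ground state is positive and hence bosonic. This proves the narrowness statement of Theorem 2.

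## Floquet exponents of the soft-core model

Put $s=L^2$, $W=1+s^2$, $\gamma=2g/5$ and $\beta=\sqrt5-2$. Then

$$
\dot L^2=(2-s)\Big(1-\gamma\frac{2+s}W\Big),\qquad \frac{w'}L=-\frac{4s}{W^2},\qquad w''=\frac{4s(5s^2-3)}{W^3}.
$$

The maximum of $(2+s)/W$ is $1/(2\beta)$, attained at $s=\beta$. This gives $g_c=5\beta$. Writing $L=\sqrt2\cos\varphi$, we have $1-g/g_c\le\dot\varphi^2<1$. We also use $-3.2<w''<1.5$ and $|w'/L|<1.3$.

The longitudinal coefficient in (3) is $Q=1+gw''/2$. The transverse coefficients in (3) and (4) are $3+gw'/(2L)$ and $3+gw'/L$. Each is even about $t=0$ and $t=\tau$, where $\tau$ is the first positive time at which $L\dot L=0$.

For any one of these equations, let $y_1,y_2$ be the solutions with initial data $(1,0)$ and $(0,1)$. The half-trace of the monodromy matrix is $\mathcal T=(y_1\dot y_2+\dot y_1y_2)(\tau)$ [12]. Hence

$$
\mathcal T^2-1=4\,y_1\dot y_1y_2\dot y_2\big|_{t=\tau}. \tag{S8}
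$$

*Stability test.* Suppose that $\max Q<(\pi/\tau)^2$. Suppose also that $\mathcal F[\psi]=\int_0^\tau(\dot\psi^2-Q\psi^2)\,dt$ is negative for some $\psi$ vanishing at $0$, and for some $\psi$ vanishing at $\tau$. By Sturm's theory, the Prüfer angles of $y_1$ and $y_2$ then each advance by an amount in $(\pi/2,\pi)$. So (S8) is negative and the growth rate is zero. In particular this holds if $(\pi/2\tau)^2<Q<(\pi/\tau)^2$, which is Zhukovskii's criterion.

**Proof of (i).** At $g=g_0$ all coefficients are positive constants. Otherwise $s$ oscillates between $2$ and $s_1\in[\frac32,3]$, where $\gamma=(1+s_1^2)/(s_1+2)$. It obeys

$$
\dot s^2=(2-s)(s-s_1)\,\frac{4s(s+b)}{W},\qquad b=\frac{2s_1-1}{s_1+2}\in[\tfrac47,1].
$$

The last factor lies in $[3.8,4.83]$, and therefore so does $(\pi/\tau)^2$. It suffices to place the coefficients in $(1.21,3.8)$.

Both $w''$ and $|w'/L|$ decrease for $s\in[\frac32,3]$. Treating $g<g_0$ (where $s\le2$) and $g>g_0$ (where $s\ge2$) separately gives $1.6\le Q\le3.72$ and $g|w'/L|\le1.78$. The transverse coefficients thus lie in $[1.22,3]$. ∎

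**Proof of (ii).** Here $\dot\varphi^2>0.47$, so $\tau<2.3$. Also $Q<1.47<(\pi/\tau)^2$. The function $\dot L$ vanishes at $0$, and $L$ vanishes at $\tau$. Integration by parts gives

$$
\mathcal F[\dot L]=\frac g2\int_0^\tau(L+gw')\,w'\,dt,\qquad \mathcal F[L]=-2g\int_0^\tau\frac{s^2(7s^2-1)}{W^3}\,dt. \tag{S9}
$$

The first is negative because $w'<0<L+gw'$. The second integrand is at least $-1/28$ everywhere. It is at least $3/4$ while $s\ge1$, which lasts longer than $\pi/4$. So $\mathcal F[L]<0$, and the test applies. ∎

**Proof of (iii).** At $g=g_c$, two orbits approach the barrier top $s=\beta$ exponentially. The outer one starts at $s=2$, and the inner one starts at $L=0$. Along both,

$$
Q\to-\kappa^2,\qquad \kappa^2=\frac{1-7\beta^2}{2(1+\beta^2)} .
$$

We first show that on each orbit neither $y_1$ nor $y_2$ decays.

Suppose that $F$ and $\dot F$ are bounded, $F(0)=0$, and $F>0>\ddot F+QF$ for $t>0$. Let a solution $y$ vanish at some $t_0\ge0$, with $\dot y(t_0)>0$. Then $F\dot y-\dot Fy$ starts nonnegative and increases while $y>0$. So $y/F$ increases, $y$ stays positive, and this Wronskian cannot tend to zero. Thus no solution with a zero decays. It suffices to find such an $F$ and a zero of $y_1$.

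*Inner orbit.* Take $F=L$, for which $\ddot L+QL=2gLs(7s^2-1)/W^3<0$. The first identity in (S9) holds on the half-line and gives $\mathcal F[\dot L]<0$. Hence $y_1$ has a zero.

*Outer orbit.* Here $Q\ge1$ during an initial time longer than $\pi/4$, and $Q>-1$ always. The ratio $\dot y_1/y_1$ therefore falls below $-1$ and then diverges, so $y_1$ has a zero. Take

$$
F=\sqrt{2-s}\,\exp\int_2^s\frac{m\,ds}{(s-\beta)W},\qquad m=0.09\,(4+4s-s^2).
$$

Using $\dot s^2=4s(2-s)(s-\beta)^2/W$, one finds $\ddot F+QF=\Pi(s)F/W^3$, with

$$
\Pi=4s(2-s)\big[m'(s-\beta)W+m^2\big]+4m(s-\beta)(1-2s-5s^2+s^3)+2\beta(2-13s+27s^3-2s^4).
$$

With $x=s-0.7$ and coefficients rounded to four decimals,

$$
\Pi=-0.0858+0.0857x-1.7483x^2-4.6595x^3+1.2576x^4+1.9749x^5+0.3276x^6 .
$$

Differentiation shows that $\Pi/x^3$ increases on $[-0.47,0)$ and on $(0,\infty)$. On the first interval, the term $1.74/x^2$ of the derivative dominates $3.95|x|$. On the second, $0.25-0.18x+1.74x^2>0$. Since $\Pi(\beta)<-0.01$ and $\Pi(2)<-0.6$, we conclude that $\Pi<0$ on $[\beta,2]$.

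*Nearby orbits.* On the outer orbit the ratios $r_i=\dot y_i/y_i$ thus tend to $\kappa$. Fix a small zone around $s=\beta$ in which $Q\le-\kappa^2/2$. By continuity, for $g$ near $g_c$ both ratios exceed $\kappa/2$ at a fixed time inside this zone. The equation $\dot r_i=-Q-r_i^2$ keeps them above $\kappa/2$, and bounded, while the orbit remains there.

If $g>g_c$, the orbit remains in the zone until $t=\tau$. Hence $r_1r_2\ge\kappa^2/4$ at $\tau$.

If $g<g_c$, the orbit leaves the zone after a long time and reaches $L=0$. Normalize $y_i$ at the exit. Every limit of $y_i(\tau-t)$ as $g\uparrow g_c$ solves the equation on the inner orbit, with logarithmic derivative at most $-\kappa/2$ for large $t$. It is therefore the decaying solution. That solution is proportional to neither $y_1$ nor $y_2$ of the inner orbit, so its value and slope at $t=0$ are nonzero. Hence $r_1(\tau)$ and $r_2(\tau)$ tend to the same finite nonzero number.

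In both cases, (S8) shows that $\mathcal T^2-1$ is positive and comparable to $y_1(\tau)^2y_2(\tau)^2$. As $g\to g_c$ we have $\tau\to\infty$, while the time spent outside any fixed neighborhood of $s=\beta$ stays bounded. So $\tau^{-1}\ln|y_i(\tau)|\to\kappa$, and the longitudinal growth rate tends to $\kappa$.

Finally, each transverse coefficient $Q_\perp$ has a positive value $Q_*$ at the barrier top, namely $5/2$ or $2$. The logarithmic derivative of $\dot y^2+Q_*y^2$ is at most $C|Q_\perp-Q_*|$, whose time average tends to zero. Therefore $\mu\to\kappa$ and $\nu\to0$. ∎
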